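\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\nod}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Volume distribution of nodal domains]{A short proof of the volume distribution law for nodal domains of random band-limited functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev and Wigman proved that the volumes of the nodal domains of a random band-limited function have a universal limiting distribution, and found its support. We give a short proof of these results by a second moment argument for the volume of the domain containing a given point. The Nazarov--Sodin law for the total number of domains is a by-product. We also show that the limiting distribution is absolutely continuous, which confirms the conjecture that it has no atoms.
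\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Berry \cite{Berry} proposed random superpositions of plane waves as a model for chaotic eigenfunctions, which raises the question of what their nodal domains look like. Nazarov and Sodin \cite{NS09,NS16} proved a law of large numbers for the number of these domains. Sarnak and Wigman \cite{SW} sorted the domains by topological type, and Beliaev and Wigman \cite{BW} by volume. Here we prove the result on volumes directly, without using the nodal domain estimates of any of these papers.

Throughout, $\M$ is a smooth compact Riemannian manifold without boundary, of dimension $n\ge2$. The nodal domains of a function $f$ are the connected components of $\{f\ne0\}$. We write $\nod(f;t)$ for the number of those of volume less than $t$, and $\nod(f)=\nod(f;\infty)$.

We begin with the most concrete case. The random spherical harmonic of degree $l$ is $f_l=\sum_{j=1}^{2l+1}c_j\phi_j$, where the $\phi_j$ form a real orthonormal basis of the harmonics of degree $l$ on $S^2$, and the $c_j$ are independent standard Gaussians. Let $j_{\nu,1}$ be the first positive zero of the Bessel function $J_\nu$.

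\begin{theorem}[{\cite[Theorem 1.1]{BW}}]\label{thm:sphere}
There is a distribution function $\Psi=\Psi_{2,1}$ such that, at each of its continuity points $t>0$,
\[
\E\left|\frac{\nod(f_l;t/l^2)}{\nod(f_l)}-\Psi(t)\right|\to0\qquad(l\to\infty).
\]
It vanishes for $t\le\pi j_{0,1}^2$ and is strictly increasing for $t\ge\pi j_{0,1}^2$.
\end{theorem}

\subsection{Euclidean random fields}

Fix $\alpha\in[0,1]$. Let $\rho$ be the uniform probability measure on the shell $\{\xi\in\R^n:\alpha\le|\xi|\le1\}$, which for $\alpha=1$ is the unit sphere. Let $F$ be the smooth centred Gaussian field on $\R^n$ with
\[
\E[F(u)F(v)]=r(u-v),\qquad r(u)=r(|u|)=\int e^{i\xi\cdot u}\,d\rho(\xi).
\]
For a function $g$ on $\R^n$ with $g(0)\ne0$, let $D(g)$ be its nodal domain containing the origin. The limit law is described by the random variable
\[
V=\vol D(F)\in(0,\infty].
\]
With the convention $1/\infty=0$, we put
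\begin{equation}\label{eq:Psi}
c(n,\alpha)=\E[V^{-1}],\qquad \Psi_{n,\alpha}(t)=\frac{\E[V^{-1}\one_{V<t}]}{\E[V^{-1}]}.
\end{equation}

\subsection{Band-limited functions}

Let $\{\phi_j\}$ be a real orthonormal basis of $L^2(\M)$ with $\Delta\phi_j+t_j^2\phi_j=0$ and $t_j\ge0$. For $\alpha<1$ put $W_T=[\alpha T,T]$. For $\alpha=1$ put $W_T=[T-\eta(T),T]$, where $\eta(T)\to\infty$ and $\eta(T)=o(T)$. The random band-limited function is
\[
f=f_{\alpha;T}=\sum_{t_j\in W_T}c_j\phi_j,
\]
again with independent standard Gaussian coefficients.

\begin{theorem}[{\cite[Theorem 1.5]{BW}}]\label{thm:main}
We have $0<c(n,\alpha)<\infty$, so that $\Psi_{n,\alpha}$ is a distribution function on $(0,\infty)$, independent of $\M$. For every $t>0$ outside its at most countable set of jumps,\footnote{The threshold is misprinted as $t/T^{n/2}$ in the statement in the 2016 preprint of \cite{BW}; the proof there uses $t/T^n$.}
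\[
\E\left|\frac{\nod(f;t/T^n)}{\nod(f)}-\Psi_{n,\alpha}(t)\right|\to0\qquad(T\to\infty).
\]
\end{theorem}

\subsection{Properties of the limiting distribution}

Put
\[
t_0=0\quad\text{if }\alpha<1,\qquad
t_0=\frac{\pi^{n/2}}{\Gamma(n/2+1)}\,j_{n/2-1,1}^{\,n}\quad\text{if }\alpha=1.
\]
The latter number is the volume of the ball whose first Dirichlet eigenvalue is $1$.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{BW}}]\label{thm:increase}
For all $n\ge2$ and $\alpha\in[0,1]$, the function $\Psi_{n,\alpha}$ vanishes on $[0,t_0]$ and is strictly increasing on $[t_0,\infty)$.
\end{theorem}

Formula \eqref{eq:Psi} also leads to the following supplement, which appears to be new. It is not used in the proofs of the three theorems above.

\begin{theorem}\label{thm:ac}
The function $\Psi_{n,\alpha}$ is absolutely continuous. In particular, the convergence in Theorems \ref{thm:sphere} and \ref{thm:main} holds for every $t>0$.
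\end{theorem}

This proves the continuity assertions of \cite[Conjectures 1.2 and 1.8]{BW}. We do not address their further assertion that the derivative exists and is positive at every $t>t_0$.

\subsection{Main ideas and plan of the paper}

The only earlier proof we know is that of \cite{BW}, which follows the scheme of \cite{NS16}. It counts the domains of $F$ in a large ball, using an integral-geometric sandwich, Kac--Rice bounds and the ergodic theorem. It then matches these domains with those of $f$, which requires a quantitative perturbation lemma and control of their boundary areas through the nesting graph. Finally it removes the small and the long domains, and assembles the local counts by a second sandwich and an Egorov argument.

We follow one domain at a time instead. Let $V_T(x)$ be $T^n$ times the volume of the nodal domain of $f$ containing $x$, with $V_T(x)=\infty$ if $f(x)=0$. Each domain contributes exactly $1$ to the integral of $T^n/V_T$, so
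\begin{equation}\label{eq:identity}
\frac{\nod(f;t/T^n)}{T^n}=\int_\M\frac{\one_{V_T(x)<t}}{V_T(x)}\,dx,\qquad 0<t\le\infty.
\end{equation}
A law of large numbers for this integral needs two facts: $V_T(x)$ and $V_T(y)$ converge in law to independent copies of $V$, and $1/V_T$ is uniformly integrable. The first is qualitative, and locally uniform convergence of the fields is enough for it. The one estimate behind both is Lemma \ref{lem:ball}, which inscribes a ball in a nodal domain by Taylor's formula. None of the tools listed in the previous paragraph is needed.

Several ingredients have precedents. Counting clusters by their reciprocal size is standard in percolation \cite[Chapter 4]{Grimmett}. Nazarov and Sodin remark in \cite[\S1.1.3]{NS16} that their constant equals $\E[V^{-1}]$, and a related formula for the mean of $\Psi$ is proved in \cite{BMW}. The use of negative moments of a field and its gradient to control small domains also comes from \cite{NS16}. Viewing a wave from a uniformly chosen point was used by Ingremeau \cite{Ingremeau} for nodal counts, and by Gass \cite{Gass}, together with decorrelation at two such points, for the measure of the zero set.

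For Theorem \ref{thm:increase} we keep from \cite{BW} the Faber--Krahn bound and the idea of stretching a ball. That paper, following \cite{CS}, continues an eigenfunction across an analytic boundary and approximates it in $C^1$. We only prescribe signs, as in the barrier method of \cite{NS09}, and obtain the barrier from a Dirichlet problem with constant boundary data, as in \cite{SS,KSS}.

Section \ref{sec:background} recalls the scaling limit of $f$. Section \ref{sec:euclid} studies $V$, Section \ref{sec:local} proves the two facts about $V_T$, and Section \ref{sec:global} deduces Theorems \ref{thm:sphere}--\ref{thm:increase}. Theorem \ref{thm:ac} is proved in Section \ref{sec:final}.

\section{Necessary background}\label{sec:background}

\subsection{The covariance kernel}

As in \cite{BW}, the spectral input is H\"ormander's local Weyl law \cite[\S4]{H68} (see also \cite[\S1.2]{CH}). It states that for each fixed $R$, uniformly for $d(x,y)\le R/\lambda$,
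\[
\sum_{t_j\le\lambda}\phi_j(x)\phi_j(y)=\frac1{(2\pi)^n}\int_{|\xi|\le\lambda}e^{i\xi_1d(x,y)}\,d\xi+O(\lambda^{n-1}),
\]
and that the sum is $O(\lambda^{n-1})$ uniformly on compact sets disjoint from the diagonal. Divide $f$ by the square root of $(2\pi)^{-n}\vol\{\xi:|\xi|\in W_T\}$; this does not change its nodal domains. Since this volume grows faster than $T^{n-1}$, the covariance $K_T$ of $f$ now satisfies:
\begin{enumerate}
\item[(K1)] for each $R$, $K_T(x,y)-r(Td(x,y))\to0$ uniformly for $d(x,y)\le R/T$;
\item[(K2)] almost every $(x,y)\in\M^2$ has a neighbourhood on which $K_T\to0$ uniformly.
\end{enumerate}

The spherical harmonic $f_l$, normalised to unit variance, has covariance $P_l(\cos d(x,y))$, where $P_l$ is the Legendre polynomial. We have $P_l(\cos(s/l))\to J_0(s)$ locally uniformly in $s$, and $P_l\to0$ locally uniformly on $(-1,1)$ \cite[Theorems 8.1.1 and 7.3.3]{Szego}. So (K1) and (K2) hold with $T=l$, $n=2$ and $\alpha=1$.

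From now on $f$ denotes either ensemble. We use only (K1), (K2) and the fact that all frequencies $t_j$ occurring in $f$ are at most $2T$.

\subsection{The scaling limit}

Let $B(R)$ be the open ball of radius $R$ about $0\in\R^n$. Identify $T_x\M$ isometrically with $\R^n$ and put
\[
\Phi_{x;T}(u)=\exp_x(u/T),\qquad f_{x;T}=f\circ\Phi_{x;T}.
\]
On each fixed ball, $\Phi_{x;T}$ is an embedding for large $T$, and $T^2$ times the pulled-back metric tends to the Euclidean metric with all derivatives, uniformly in $x$. In particular,
\begin{equation}\label{eq:vol}
T^n\vol\Phi_{x;T}(A)=(1+o(1))\vol A,
\end{equation}
uniformly in $x$ and in Borel subsets $A$ of that ball. The next lemma is standard.

\begin{lemma}\label{lem:limit}\leavevmode
\begin{enumerate}
\item For all $m$, $R$ and $p\ge2$, the moment $\E\|f_{x;T}\|^p_{C^m(B(R))}$ is bounded uniformly in $x$ and large $T$. The same moment of $F$ is finite.
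\item The vectors $(F(0),\nabla F(0))$ and $(f_{x;T}(0),\nabla f_{x;T}(0))$ have densities on $\R^{n+1}$, bounded uniformly in $x$ and large $T$.
\item For almost every $(x,y)$, the pair $(f_{x;T},f_{y;T})$ converges in law, in the topology of locally uniform convergence, to a pair of independent copies of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the operator $T^{-2}\Delta$ written in the chart $\Phi_{x;T}$. Interior elliptic estimates and the Sobolev embedding give
\[
\|g\|^p_{C^m(B(R))}\le C\sum_{k=0}^{m+n}\int_{B(R+1)}|L^kg|^p,
\]
with $C$ independent of $x$ and large $T$. Each $L^kf_{x;T}(u)$ is a centred Gaussian of variance at most $16^k\max_zK_T(z,z)$, which is bounded by (K1). Taking expectations proves (1). For $F$ use $L=\Delta$.

By (K1), the covariance of $f_{x;T}$ tends to $r(u-v)$ locally uniformly, and uniformly in $x$. By (1) and Arzel\`a--Ascoli, its derivatives converge too. The covariance matrix of $(F(0),\nabla F(0))$ is diagonal with positive entries, and (2) follows. Finally, the Gaussian pair in (3) is tight by (1), and its cross-covariance tends to zero by (K2).
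\end{proof}

\section{Nodal domain volumes for Euclidean fields}\label{sec:euclid}

\subsection{Statement of the results}

\begin{theorem}\label{thm:regular}
Almost surely, $\nabla F\ne0$ on $F^{-1}(0)$, and $D(F)$ is either bounded or of infinite volume.
\end{theorem}

\begin{theorem}\label{thm:support}
Almost surely $V\ge t_0$. Moreover, $\prob(a<V<b)>0$ whenever $t_0\le a<b<\infty$.
\end{theorem}

\subsection{An inscribed ball}

For a smooth function $g$ on $\R^n$ put
\[
q(u)=|g(u)|+|\nabla g(u)|,\qquad H=\sup_{B(2)}\bigl(|g|+|\nabla g|+\|\nabla^2g\|\bigr).
\]
On $B(2)$ the function $q$ is at most $H$ and is $H$-Lipschitz.

\begin{lemma}\label{lem:ball}
Let $u\in B(1)$ and $g(u)\ne0$. The nodal domain of $g$ containing $u$ contains an open ball of radius $\delta=q(u)/(2H)$, which lies in $B(2)$ and has $u$ on its boundary.
\end{lemma}

\begin{proof}
Assume $g(u)>0$, and write $\nabla g(u)=|\nabla g(u)|\,e$ with $|e|=1$. Since $\delta\le1/2$, the ball of radius $\delta$ about $u+\delta e$ lies in $B(2)$. Its points $u+v$ satisfy $|v|^2<2\delta\,e\cdot v$ and $0<e\cdot v<1$. By Taylor's formula,
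\[
g(u+v)\ge g(u)+|\nabla g(u)|\,e\cdot v-\tfrac12H|v|^2\ge\bigl(q(u)-H\delta\bigr)\,e\cdot v>0.\qedhere
\]
\end{proof}

The ball is rarely small. Let either $g=F$ and $u\in B(2)$, or $g=f_{x;T}$ and $u=0$. Lemma \ref{lem:limit}(2) and the stationarity of $F$ give $\prob(q(u)<\epsilon)\le C\epsilon^{n+1}$, so $1/q(u)$ has bounded moments of every order less than $n+1$. All moments of $H$ are bounded by Lemma \ref{lem:limit}(1). By H\"older's inequality,
\begin{equation}\label{eq:moment}
\E\bigl[(H/q(u))^s\bigr]\le C_s,\qquad 0<s<n+1,
\end{equation}
uniformly in $u$, $x$ and large $T$.

\subsection{Proof of Theorem \ref{thm:regular}}

\begin{proof}
Take $g=F$ and
\[
I=\int_{B(2)}\bigl(H/q(v)\bigr)^n\,dv,
\]
so that $\E I<\infty$ by \eqref{eq:moment}. If $q(u)=0$ for some $u\in B(1)$, then $q(v)\le H|v-u|$ and $I=\infty$. This has probability zero, and stationarity gives the first assertion.

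A nodal domain meeting $B(1)$ contains a ball as in Lemma \ref{lem:ball}. On this ball $q\le q(u)+2\delta H=4\delta H$, so the domain contributes at least $4^{-n}\vol B(1)$ to $I$. Hence at most $CI$ domains meet $B(1)$. Covering $\partial B(R)$ by unit balls, we see that the expected number of domains meeting it is $O(R^{n-1})$.

Now compare volume with surface, in the manner of \cite{BK}. Fix $t<\infty$, and consider the points of $B(R)$ whose nodal domain is unbounded and has volume at most $t$. Each such domain meets $\partial B(R)$, so the expected measure of the set of these points is $O(tR^{n-1})$. By stationarity it equals
\[
\vol B(R)\cdot\prob\bigl(D(F)\text{ is unbounded and }V\le t\bigr).
\]
Letting $R\to\infty$ shows that this probability is zero for every $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:support}}

We use a classical Runge-type lemma, whose proof is given right after that of the theorem.

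\begin{lemma}\label{lem:runge}
Let $Q\subset\R^n$ be compact and convex, and let $g\in C(Q)$ be real. If $\alpha=1$, assume that $g$ solves $\Delta g+g=0$ in a neighbourhood of $Q$. Then $\prob(\|F-g\|_{C(Q)}<\epsilon)>0$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:support} assuming Lemma \ref{lem:runge}]
Let $\alpha<1$. Take closed balls $Q'\subsetneq Q$ about the origin with volumes in $(a,b)$. By the lemma, with positive probability $F>0$ on $Q'$ and $F<0$ on $\partial Q$. Then $Q'\subset D(F)\subset Q$, as required.

Let $\alpha=1$, so that $\Delta F+F=0$. If $V<\infty$, then $D(F)$ is a bounded smooth domain on which $F$ is a Dirichlet eigenfunction of constant sign. Its first eigenvalue is therefore $1$, and $V\ge t_0$ by the Faber--Krahn inequality.

Fix $t\in(a,b)$. There is an open ellipsoid $\Ec$ centred at $0$ with volume $t$ and first Dirichlet eigenvalue $\lambda_1=1$. Indeed, stretch the unit ball along one axis. The dilation invariant quantity $\lambda_1^{n/2}\vol$ starts at $t_0$ and varies continuously, by the monotonicity and scaling of $\lambda_1$. It tends to infinity, because the ellipsoids stay in a slab of width $2$ and so have $\lambda_1\ge\pi^2/4$.

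Let $1=\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Ec$, with orthonormal eigenfunctions $\psi_j$ and $\psi_1>0$. For $1<k<\sqrt{\lambda_2}$ let $g_k\in C^\infty(\overline\Ec)$ solve
\[
\Delta g_k+k^2g_k=0\ \text{ in }\Ec,\qquad g_k=1-k^2<0\ \text{ on }\partial\Ec.
\]
Green's formula, applied to $g_k-(1-k^2)$ and $\psi_j$, gives
\[
\langle g_k,\psi_j\rangle=\frac{\lambda_j(k^2-1)}{k^2-\lambda_j}\,\langle1,\psi_j\rangle.
\]
The fraction equals $1$ for $j=1$, and tends to $0$ uniformly in $j\ge2$ as $k\downarrow1$. Thus $g_k$ tends to the positive function $\langle1,\psi_1\rangle\psi_1$ in $L^2(\Ec)$, and hence locally uniformly by interior estimates. (This is the mechanism of the anti-maximum principle \cite{CP}.)

Choose $\theta\in(0,1)$ with $a<\theta^nt$ and $\theta^{-n}t<b$. Next choose $k<1/\theta$ with $g_k>0$ on $\theta\overline\Ec$, and then $\theta'\in(\theta,1)$ with $g_k<0$ on $\theta'\partial\Ec$. Apply Lemma \ref{lem:runge} to $g(u)=g_k(u/k)$ and $Q=k\theta'\overline\Ec$. With positive probability, $F>0$ on $\theta\overline\Ec$ and $F<0$ on $\partial Q$. Then $\theta\Ec\subset D(F)\subset Q\subset\theta^{-1}\Ec$, and so $a<V<b$.
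\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:runge}]
The support of a centred Gaussian measure on $C(Q)$ is a closed linear subspace \cite[Theorem 3.6.1]{Bogachev}. By Hahn--Banach, it suffices to show that $\int g\,d\mu=0$ for every signed measure $\mu$ on $Q$ with $\int F\,d\mu=0$ almost surely. For such a measure $\int|\widehat\mu|^2d\rho=0$, so the entire function $\widehat\mu$ vanishes on $\supp\rho$. If $\alpha<1$, this set has interior points and $\mu=0$.

Let $\alpha=1$. Every $\zeta\in\mathbb{C}^n$ with $\zeta\cdot\zeta=1$ has the form $e_1\cos z+e_2\sin z$, with $e_1,e_2\in\R^n$ orthonormal and $z$ imaginary. The function $\widehat\mu(e_1\cos z+e_2\sin z)$ vanishes for real $z$, hence for all $z$. Thus $\widehat\mu$ vanishes on the zero set of $P(\zeta)=1-\zeta\cdot\zeta$. As $\nabla P\ne0$ there, $\widehat\mu/P$ is entire. By the Paley--Wiener division theorem \cite[Theorem 7.3.2]{H83}, this implies that $\mu=(\Delta+1)w$ for a distribution $w$ supported in the convex hull of $\supp\mu$, hence in $Q$. Therefore $\int g\,d\mu=\langle w,\Delta g+g\rangle=0$.
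\end{proof}

\section{Local results}\label{sec:local}

\subsection{Statement of the local result}

Recall $V_T(x)$ from \eqref{eq:identity}. It is jointly measurable in $f$ and $x$, being lower semicontinuous where $f(x)\ne0$.

\begin{theorem}\label{thm:local}
Let $p=1+\frac1{2n}$.
\begin{enumerate}
\item We have $\E[V^{-p}]<\infty$, and $\E[V_T(x)^{-p}]$ is bounded uniformly in $x$ and large $T$.
\item For almost every $(x,y)\in\M^2$, the pair $(V_T(x),V_T(y))$ converges in law, in $(0,\infty]^2$, to a pair of independent copies of $V$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:local}}

The second part rests on a deterministic continuity statement.

\begin{proposition}\label{prop:cont}
Let $g$ be smooth, with $g(0)\ne0$ and $\nabla g\ne0$ on $g^{-1}(0)$, and let $D(g)$ be either bounded or of infinite volume. Suppose that $f=f_T$ are continuous functions on $\M$ such that $f_{x;T}\to g$ locally uniformly along a sequence $T\to\infty$. Then $V_T(x)\to\vol D(g)$.
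\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local} assuming Proposition \ref{prop:cont}]
Lemma \ref{lem:ball} with $g=f_{x;T}$ and $u=0$, together with \eqref{eq:vol}, gives
\[
V_T(x)^{-1}\le C\,\bigl(H/q(0)\bigr)^n.
\]
The same holds for $V^{-1}$ with $g=F$. Since $np<n+1$, part (1) follows from \eqref{eq:moment}.

For (2), note that $f_{x;T}$ determines $V_T(x)$, because $\exp_x$ maps onto the component of $\M$ containing $x$. By Skorokhod's representation theorem, along any sequence $T\to\infty$ we may take the convergence in Lemma \ref{lem:limit}(3) to be almost sure. By Theorem \ref{thm:regular}, the proposition then applies almost surely to both members of the pair.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Assume $g(0)>0$. Write $D=D(g)$, and let $\omega_T$ be the nodal domain of $f$ containing $x$. If $Q\subset D$ is compact, connected and contains $0$, then for large $T$ we have $f_{x;T}>0$ on $Q$, so $\Phi_{x;T}(Q)\subset\omega_T$. Such sets exhaust $D$, and \eqref{eq:vol} gives $\liminf V_T(x)\ge\vol D$. This settles the case $\vol D=\infty$.

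Otherwise $D$ is bounded. By the implicit function theorem, $\partial D$ is a compact hypersurface near which $\{g\ge0\}$ coincides with $\overline D$. So for small $\epsilon$ we have $g<0$ on the boundary of the $\epsilon$-neighbourhood $U_\epsilon$ of $D$. For large $T$ the same is true of $f_{x;T}$, whence $\omega_T\subset\Phi_{x;T}(U_\epsilon)$. Thus $\limsup V_T(x)\le\vol U_\epsilon$, which tends to $\vol\overline D=\vol D$ as $\epsilon\to0$.
\end{proof}

\section{Global results}\label{sec:global}

\subsection{Proofs of Theorems \ref{thm:sphere}, \ref{thm:main} and \ref{thm:increase}}

\begin{proposition}\label{prop:global}
Suppose that $t=\infty$, or that $0<t<\infty$ and $\prob(V=t)=0$. Then
\[
\E\left|\frac{\nod(f;t/T^n)}{T^n\vol\M}-\E[V^{-1}\one_{V<t}]\right|\to0.
\]
\end{proposition}

The case $t=\infty$ is the Nazarov--Sodin law for these ensembles.

\begin{proof}[Proofs of the theorems assuming Proposition \ref{prop:global}]
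The constant $c(n,\alpha)$ is finite by Theorem \ref{thm:local}(1) and positive by Theorem \ref{thm:support}. By \eqref{eq:Psi}, the function $\Psi_{n,\alpha}$ is continuous at $t>0$ exactly when $\prob(V=t)=0$. For such $t$, apply the proposition at $t$ and at $\infty$. It shows that $\nod(f;t/T^n)/\nod(f)\to\Psi_{n,\alpha}(t)$ in probability, and hence in mean, since the ratio lies in $[0,1]$. This proves Theorem \ref{thm:main} and the convergence in Theorem \ref{thm:sphere}. Theorem \ref{thm:increase} and the rest of Theorem \ref{thm:sphere} follow at once from \eqref{eq:Psi} and Theorem \ref{thm:support}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}

\begin{proof}
Let $\sigma$ be the volume measure of $\M$ normalised to mass $1$, and put $h(v)=v^{-1}\one_{v<t}$. By \eqref{eq:identity}, we must show that $\int h(V_T)\,d\sigma\to\E h(V)$ in mean.

For $A>0$ put $h_A=\min(h,A)$ and $\tilde h_A=h_A-\E h_A(V)$. The function $\tilde h_A$ is bounded on $(0,\infty]$ and is almost surely continuous at $V$. By Theorem \ref{thm:local}(2) and dominated convergence,
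\[
\E\left(\int\tilde h_A(V_T)\,d\sigma\right)^2
=\iint\E\bigl[\tilde h_A(V_T(x))\,\tilde h_A(V_T(y))\bigr]\,d\sigma(x)\,d\sigma(y)\to0.
\]
Since $0\le h(v)-h_A(v)\le A^{1-p}v^{-p}$, Theorem \ref{thm:local}(1) now gives
\[
\limsup_{T\to\infty}\E\left|\int h(V_T)\,d\sigma-\E h(V)\right|\le CA^{1-p}.
\]
Let $A\to\infty$.
\end{proof}

\section{Final remark: absolute continuity of the limit law}\label{sec:final}

We prove Theorem \ref{thm:ac} by showing that the second variation of $\vol D(F)$ cannot vanish in all directions. For the $(n-1)$-dimensional measure of the whole zero set, absolute continuity was studied by Angst and Poly \cite{AP} and by Peccati and Stecconi \cite{PS}; the latter also use a second variation.

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Call a smooth function $g$ \emph{good} if $g(0)>0$, the domain $D=D(g)$ is bounded, and $\nabla g\ne0$ on $\partial D$. By Theorem \ref{thm:regular}, almost surely on $\{V<\infty\}$ one of $\pm F$ is good. By symmetry and \eqref{eq:Psi}, it suffices to prove that $\prob(F\text{ is good},\,V\in Z)=0$ for each Borel null set $Z\subset(0,\infty)$.

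Let $g$ be good. On a collar of $\partial D$ choose coordinates $(z,\tau)\in\partial D\times(-\epsilon,\epsilon)$ in which $g=\tau$, and write the volume element as $J\,dz\,d\tau$ with $J>0$. For smooth $h$ and small $s$, the function $g+sh$ is good. By the implicit function theorem, the boundary of $D(g+sh)$ is a graph depending smoothly on $s$, namely
\[
\tau=\tau_s(z)=\bigl(-sh+s^2h\,\partial_\tau h\bigr)(z,0)+O(s^3).
\]
Since $\vol D(g+sh)=\vol D-\int_{\partial D}\int_0^{\tau_s(z)}J\,d\tau\,dz$, this volume is smooth in $s$, and
\begin{equation}\label{eq:second}
\frac{d^2}{ds^2}\Big|_{s=0}\vol D(g+sh)=-\Lambda_g(h^2),\qquad
\Lambda_g(\varphi)=\int_{\partial D}\partial_\tau(J\varphi)(z,0)\,dz.
\end{equation}
The distribution $\Lambda_g$ has compact support, and it is nonzero because $\Lambda_g(g)>0$. So $\widehat{\Lambda_g}$ is a nonzero entire function. For $h_y=r(\cdot-y)$ we have
\[
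\Lambda_g(h_y^2)=\int e^{i\xi\cdot y}\,\widehat{\Lambda_g}(\xi)\,d(\rho*\rho)(\xi).
\]
The support of $\rho*\rho$ contains $S^{n-1}+S^{n-1}=\overline{B(2)}$, so this is the Fourier transform of a nonzero finite measure. Hence $\Lambda_g(h_y^2)\ne0$ for some $y\in\mathbb{Q}^n$.

It remains to show that, for each fixed $y$,
\begin{equation}\label{eq:null}
\prob\bigl(F\text{ is good},\ \Lambda_F(h_y^2)\ne0,\ V\in Z\bigr)=0.
\end{equation}
Write $F=G+F(y)h_y$. The field $G$ is uncorrelated with the standard Gaussian $F(y)$, hence independent of it. Fix $G$. The function $v(s)=\vol D(G+sh_y)$ is smooth on the open set of $s$ for which $G+sh_y$ is good. Where $v''\ne0$ the zeros of $v'$ are isolated, and away from them $v$ is a local diffeomorphism. So $\{s:v''(s)\ne0,\ v(s)\in Z\}$ is a null set. Now \eqref{eq:null} follows from \eqref{eq:second} and Fubini's theorem.
\end{proof}

\end{document}
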